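\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{set}[thm]{Settings}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
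\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Purity without the monodromy condition]
{On pure Hodge structures of semistable smoothings without the monodromy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano and Chen showed that the cohomology of a semistable smoothing of an SNC variety is pure if the monodromy logarithm induces isomorphisms between the graded pieces of the limiting weight filtration. We prove purity under a strictly weaker condition, which is necessary and sufficient for purity with logarithmically bounded Hodge projections.

We show that, in dimension $n$, purity of $H^k$ implies the monodromy condition precisely when $n\le2$, $k\le1$ or $k\ge 2n-1$. In all other cases the condition can fail on smoothings satisfying the $\ddb$-lemma, and purity is not determined by any infinitesimal neighborhood of the central fiber. The condition can also fail when the Hodge--Riemann relations hold on $H^3$ of a 3-fold.
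\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many compact non-K\"ahler manifolds are obtained by smoothing simple normal crossing (SNC) varieties. One would like to decide from the singular fiber whether their cohomology has a Hodge decomposition. Friedman \cite{Fr} and Li \cite{Li} did this for Clemens manifolds. Sano \cite{Sa}, Lee \cite{Lee} and Chen \cite{Ch} extended their method to other smoothings, including those of Hashimoto--Sano \cite{HS}, under a condition on the monodromy. The purpose of this note is to weaken that condition and to find out how far it can be weakened.

\begin{set}\label{set}
Let $X=\bigcup X_j$ be a compact connected SNC space of dimension $n$ whose components, and all their intersections, satisfy the $\ddb$-lemma. Connected proper SNC varieties are examples. Let $\phi\colon\cX\to\Delta$ be a semistable smoothing of $X$, with fibers $X_t$. Let $(H^k,W,F)$ be Steenbrink's limiting mixed Hodge structure, $h^{a,b}$ its Hodge numbers and $N$ the monodromy logarithm. We write $i=\sqrt{-1}$.

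Let $F_t$ be the Hodge filtration of $H^k(X_t,\bC)$. We call $H^k(X_t)$ \emph{pure} if it equals $F_t^p\oplus\ol{F_t^{k+1-p}}$ for all $p$. ``Small $t$'' always means small and nonzero. The \emph{monodromy condition} is
\begin{itemize}
\item[$(\mathrm M_k)$] $N^r\colon\Gr^W_{k+r}H^k\to\Gr^W_{k-r}H^k$ is an isomorphism for all $r>0$.
\end{itemize}
\end{set}

Sano \cite[Theorem 1.3]{Sa} proved that $(\mathrm M_k)$ implies purity of $H^k(X_t)$ for small $t$ when $X$ has no triple intersection. Chen \cite{Ch} proved this for all $X$ as above, and gave examples where $(\mathrm M_k)$ and purity both fail. Condition $(\mathrm M_k)$ is equivalent to the local invariant cycle property in degrees $k$ and $2n-k$ (see \cite[\S2.3]{Ch}).

Condition $(\mathrm M_k)$ only involves the graded pieces of $W$. Our condition also takes account of the extensions between them. Let $P_p(y)\in\bC[y]$ be the determinant, in any fixed bases, of
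\[
F^p\oplus\ol{F^{k+1-p}}\to H^k;\qquad (u,v)\mapsto e^{iyN}u+e^{-iyN}v.
\]
We put $P_p=0$ if the two sides have different dimensions. Consider the condition
\begin{itemize}
\item[$(\mathrm P_k)$] none of the $P_p$ is the zero polynomial.
\end{itemize}
It says that the nilpotent orbit $e^{iyN}F$ is pure for one real number $y$. Below, norms on $H^k(X_t)$ are flat norms over $0\le\arg t<2\pi$, and $c$ is a constant independent of $t$.

\begin{thm}\label{thm:main}
In Settings \ref{set}, the following hold for every $k$.
\begin{enumerate}
\item[(i)] If $(\mathrm P_k)$ holds, then $H^k(X_t)$ is pure for all small $t$, and the projections onto its Hodge components have norm $O(|\log|t||^c)$.
\item[(ii)] If $(\mathrm P_k)$ fails, then for each small $t$ either $H^k(X_t)$ is not pure, or one of these projections has norm at least $|t|^{-1}|\log|t||^{-c}$.
\item[(iii)] Let $d_p:=\frac12\sum|a+b-k|\,h^{a,b}$, summed over the $(a,b)$ with $a\ge p$, $b>k-p$ and those with $a<p$, $b\le k-p$. Then $\deg P_p\le d_p$, and $(\mathrm M_k)$ holds if and only if $\deg P_p=d_p$ for all $p$. In particular, $(\mathrm M_k)$ implies $(\mathrm P_k)$.
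\item[(iv)] If $X$ has no triple intersection, then $(\mathrm P_k)$ holds if and only if
\[
yN+\delta\colon\Gr^W_{k+1}H^k\to\Gr^W_{k-1}H^k
\]
is an isomorphism for some $y\in\bR$. Here $\delta$ is Deligne's splitting operator (Theorem \ref{thm:delta}).
\end{enumerate}
\end{thm}

With no hypothesis at all, Proposition \ref{prop:bound} bounds the failure of purity in terms of the Jordan blocks of $N$. The next result shows that Theorem \ref{thm:main} applies to families not covered by \cite{Sa,Ch}. It also decides, in every dimension and degree, whether the theorem of Sano and Chen has a converse.

\begin{thm}\label{thm:converse}
\begin{enumerate}
\item[(i)] Suppose that $n\le2$, $k\le1$ or $k\ge2n-1$. Then $(\mathrm M_k)$, $(\mathrm P_k)$ and purity of $H^k(X_t)$ for all small $t$ are equivalent.
\item[(ii)] For every $n\ge3$, there is a smoothable proper SNC variety $X=X_1\cup X_2$ of dimension $n$, with $X_1,X_2$ projective, such that for every semistable smoothing of $X$:
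\begin{itemize}
\item $(\mathrm M_k)$ fails for all $2\le k\le 2n-2$;
\item $(\mathrm P_k)$ holds for all $k$, and $X_t$ satisfies the $\ddb$-lemma for all small $t$.
\end{itemize}
\end{enumerate}
\end{thm}

It is natural to ask for a condition on the limiting mixed Hodge structure that is equivalent to purity alone, without the bound in Theorem \ref{thm:main}(i). No such condition exists, even if an infinitesimal neighborhood of $X$ of arbitrarily high order is given.

\begin{thm}\label{thm:jets}
Let $n\ge3$ and $2\le k\le2n-2$. There are a proper SNC variety $X=X_1\cup X_2$ of dimension $n$, with $X_1,X_2$ projective, and semistable smoothings $\phi_\infty,\phi_1,\phi_2,\dots$ of $X$ such that, for every integer $m\ge1$:
\begin{enumerate}
\item[(i)] $\phi_m$ and $\phi_\infty$ are isomorphic over $\bC[t]/(t^{m+1})$, and so have the same limiting mixed Hodge structures;
\item[(ii)] for $\phi_m$, the group $H^k(X_t)$ is pure for all small $t$;
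\item[(iii)] for $\phi_\infty$, the group $H^k(X_t)$ is pure for no small $t$.
\end{enumerate}
\end{thm}

If the cup product polarizes $H^n(X_t)$ for all small $t$, then $(\mathrm P_n)$ holds by Schmid's nilpotent orbit theorem \cite{Sch}. Even then $(\mathrm M_n)$ need not hold.

\begin{thm}\label{thm:HR}
There is a semistable smoothing of a proper SNC 3-fold $X_1\cup X_2$, with $X_1,X_2$ projective, such that $(\mathrm M_3)$ fails, but for all small $t$ the $\ddb$-lemma holds on $X_t$ and the cup product polarizes $H^3(X_t)$. In particular, Steenbrink's weight filtration differs from Schmid's monodromy weight filtration for this polarized variation of Hodge structure.
\end{thm}

The proof of Theorem \ref{thm:main} is short. It uses the comparison with the nilpotent orbit from \cite{Li,Sa,Ch} and the rescaling method of \cite{CKS}. Most of the work lies in the examples, which are flat torus bundles over degenerating curves. Gluing by automorphisms of infinite order is an idea of \cite{HS}. Hodge decompositions with non-unitary coefficients were studied by Kasuya \cite{Ka}. Angella and Kasuya \cite{AK} showed that the $\ddb$-lemma is not closed in smooth families.

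Section 2 collects the Hodge theory that we need. In Section 3, we prove Theorems \ref{thm:main} and \ref{thm:converse}(i). In Section 4, we construct the examples and prove the remaining statements.

\section{Preliminaries}

Let $X^{(l)}$ be the disjoint union of the $l$-fold intersections of components of $X$. Let $\rho$ and $\gamma$ be the alternating restriction and Gysin maps between their cohomology groups. These are adjoint up to sign under Poincar\'e duality. For (i) and (ii) below, see \cite{St}, \cite{GN}, \cite[Chapter 11]{PS}, and \cite[\S\S2.2--2.3]{Ch} for the present generality. For (iii), see \cite{St2,FN}.

\begin{thm}\label{thm:St}
In Settings \ref{set}, the following hold after shrinking $\Delta$.
\begin{enumerate}
\item[(i)] $N$ is real and of type $(-1,-1)$. The filtration $W$ comes from a spectral sequence
\[
E_1^{-r,k+r}=\bigoplus_{l\ge\max\{0,-r\}}H^{k-r-2l}(X^{(r+2l+1)})(-r-l)\Rightarrow H^k
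\]
which degenerates at $E_2$. Up to nonzero constants, $d_1$ is given by $\rho$ and $\gamma$, and $N$ is induced by the identity maps between equal summands. The space $\Gr^W_{k+r}H^k$ is dual to $\Gr^W_{2n-k-r}H^{2n-k}$, and $(\mathrm M_k)$ is equivalent to $(\mathrm M_{2n-k})$.
\item[(ii)] The Hodge--de Rham spectral sequence of $X_t$ degenerates at $E_1$ for $t\neq0$. The $F_t^p$ extend to subbundles of Deligne's canonical extension, with fibers $F^p$ at $0$.
\item[(iii)] $(H^k_{\bR},W,F,N)$ depends only on the log structure induced on $X$ over the standard log point.
\end{enumerate}
\end{thm}

By (ii) and \cite[(5.21)]{DGMS}, $X_t$ satisfies the $\ddb$-lemma if and only if all $H^k(X_t)$ are pure. Put $t=e^{2\pi iz}$ and identify $H^k(X_t,\bC)$ with $H^k$ flatly over the $z$-half-plane. By (ii),
\begin{equation}\label{eq:orbit}
F_t=e^{zN}g(t)F,\qquad g\colon\Delta\to\GL(H^k)\text{ holomorphic},\quad g(0)=1.
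\end{equation}
We fix the sign of $N$ so that this holds. The sign does not affect $(\mathrm M_k)$ or $(\mathrm P_k)$.

If $X$ has no triple intersection, only the weights $k-1,k,k+1$ occur. By (i), condition $(\mathrm M_k)$ then says that the natural map
\begin{equation}\label{eq:kercoker}
\Ker\gamma\hookrightarrow H^{k-1}(X^{(2)})\twoheadrightarrow\Coker\rho
\end{equation}
is an isomorphism (cf.\ \cite[\S2]{Sa}).

\begin{lem}\label{lem:log}
Let $X=X_1\cup X_2$ and $Z=X_1\cap X_2$. Then $(H^k_\bR,W,F,N)$ depends only on $X$ and on the trivialization of $\mathcal N_{Z/X_1}\otimes\mathcal N_{Z/X_2}$ given by $t$.
\end{lem}

\begin{proof}
The log structure over the standard log point is given by the line bundles $L_j=\cO_\cX(X_j)|_X$, their canonical sections, and the isomorphism $L_1\otimes L_2\simeq\cO_X$ defined by $t$. The bundle $L_1$ is obtained by gluing $\cO_{X_1}(-Z)$ and $\cO_{X_2}(Z)$ by the given trivialization, and $L_2=L_1^{-1}$. The section of $L_j$ is zero on $X_j$ and is the canonical section of $\cO(Z)$ on the other component. Now apply Theorem \ref{thm:St}(iii).
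\end{proof}

\begin{thm}[{Deligne; see \cite[(2.20)]{CKS}}]\label{thm:delta}
There are a canonical decomposition $H^k=\bigoplus J^{a,b}$ and a canonical real operator $\delta$ commuting with $N$ such that
\[
\ol{J^{a,b}}=J^{b,a},\quad W_l=\bigoplus_{a+b\le l}J^{a,b},\quad F=e^{i\delta}\hat F,\quad\text{where }\hat F^p:=\bigoplus_{a\ge p}J^{a,b},
\]
and such that $NJ^{a,b}\subset J^{a-1,b-1}$ and $\delta J^{a,b}\subset\bigoplus_{a'<a,\,b'<b}J^{a',b'}$.
\end{thm}

Let $M$ be a real operator with $MJ^{a,b}\subset J^{a-1,b-1}$ for all $a,b$. By the graded Jordan normal form, $H^k$ has a basis made of \emph{strings} $v,Mv,\dots,M^lv$, where $v\in J^{a,b}$ and $M^{l+1}v=0$. To such a string we attach the $l+1$ \emph{types} $(a-j,\,b-l+j)$, $0\le j\le l$.

\begin{lem}\label{lem:string}
$H^k$ has a basis, indexed by the types of all strings, such that $e^{iM}\hat F^p$ is spanned by the vectors of type $(\ge p,*)$ and $e^{-iM}\ol{\hat F^q}$ by those of type $(*,\ge q)$. In particular, $e^{iM}\hat F$ is pure of weight $k$ if and only if $M^r\colon\Gr^W_{k+r}\to\Gr^W_{k-r}$ is an isomorphism for all $r>0$.
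\end{lem}

\begin{proof}
Both filtrations are compatible with the decomposition into strings. Identify the span of one string with the polynomials of degree $\le l$ in $\xi$, so that $v=\xi^l$ and $M=d/d\xi$. Then $e^{iM}\hat F^p$ consists of the polynomials vanishing to order $\ge l-a+p$ at $-i$. Likewise $e^{-iM}\ol{\hat F^q}$ consists of those vanishing to order $\ge l-b+q$ at $i$. So the polynomials $(\xi+i)^{l-j}(\xi-i)^j$ form the required basis.

Purity therefore means that $a+b-l=k$ for every string. This says that the weights of every string are symmetric about $k$, which is the stated condition on $M$.
\end{proof}

\section{Proof of Theorems}

\subsection{The purity criterion}

Write $z=x+iy$ with $0\le x<1$, so that $|t|=e^{-2\pi y}$. The operator $e^{xN}$ is real, and it and its inverse are bounded. By \eqref{eq:orbit}, we may therefore replace $F_t$ by $e^{iyN}g(t)F$. Define maps $F^p\oplus\ol{F^q}\to H^k$ by
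\[
A^{p,q}(y)(u,v)=e^{iyN}u+e^{-iyN}v,\qquad \tilde A^{p,q}(z)(u,v)=e^{iyN}g(t)u+e^{-iyN}\ol{g(t)}v.
\]
Since $N$ is nilpotent, $A^{p,q}$ is polynomial in $y$, and
\begin{equation}\label{eq:perturb}
\tilde A^{p,q}(z)=A^{p,q}(y)+O(|t|y^c).
\end{equation}
The constant $c$ may increase from line to line.

Let $\sigma_y$ be the real operator acting on $J^{a,b}$ by $y^{(a+b-k)/2}$. Then $\sigma_y(yN)\sigma_y^{-1}=N$ and $\sigma_y\delta\sigma_y^{-1}=O(y^{-1})$. Hence
\begin{equation}\label{eq:scale}
\sigma_y\,e^{\pm iyN}e^{\pm i\delta}=\bigl(e^{\pm iN}+O(y^{-1})\bigr)\sigma_y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $q=k+1-p$.

(i) A nonzero polynomial is bounded away from $0$ for $y\gg0$. By \eqref{eq:perturb}, so is $\det\tilde A^{p,q}(z)$. Thus $H^k(X_t)$ is pure. By Cramer's rule, $\tilde A^{p,q}(z)^{-1}=O(y^c)$. So the projection $\pi_p$ onto $F^p_t$ along $\ol{F^q_t}$ is $O(y^c)$. The Hodge projections are the operators $\pi_p-\pi_{p+1}$.

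(ii) Let $P_p=0$. If $\dim F^p+\dim F^q\ne\dim H^k$, then no $H^k(X_t)$ is pure. Otherwise, for each $y$ there is a unit vector
\[
w=e^{iyN}u=e^{-iyN}v,\qquad u\in F^p,\quad v\in\ol{F^q},
\]
and $u,v=O(y^c)$. The vectors $w'=e^{iyN}g(t)u\in F_t^p$ and $w''=e^{-iyN}\ol{g(t)}v\in\ol{F_t^q}$ both equal $w+O(|t|y^c)$. If $H^k(X_t)$ is pure, then $\pi_p(w'-w'')=w'$. So $\|\pi_p\|\ge|t|^{-1}y^{-c}$ for $y\gg0$. Since $\pi_p$ is a sum of at most $k+1$ Hodge projections, (ii) follows.

(iii) If $\dim F^p+\dim F^q\ne\dim H^k$ for some $p$, then this $P_p$ is zero and $(\mathrm M_k)$ fails by Lemma \ref{lem:string}. Now consider any $p$ for which the dimensions agree. Choose bases of $\hat F^p$ and $\ol{\hat F^q}$ adapted to the $J^{a,b}$, and transport them to $F^p$ and $\ol{F^q}$ by $e^{i\delta}$ and $e^{-i\delta}$. Let $\hat P_p$ be the determinant of $(u,v)\mapsto e^{iN}u+e^{-iN}v$ on $\hat F^p\oplus\ol{\hat F^q}$. By \eqref{eq:scale},
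\[
P_p(y)=\frac{\det(\sigma_y|\hat F^p)\det(\sigma_y|\ol{\hat F^q})}{\det\sigma_y}\bigl(\hat P_p+O(y^{-1})\bigr)
=y^{d_p}\bigl(\hat P_p+O(y^{-1})\bigr).
\]
Indeed, $J^{a,b}$ contributes to the exponent only if it lies in both of $\hat F^p$ and $\ol{\hat F^q}$, in which case $a+b>k$, or in neither, in which case $a+b<k$. Thus $\deg P_p\le d_p$, with equality if and only if $\hat P_p\ne0$. Lemma \ref{lem:string} for $M=N$ gives (iii).

(iv) Since only three weights occur, $\delta$ is of type $(-1,-1)$. We have $e^{iyN}F=e^{i(yN+\delta)}\hat F$. Apply Lemma \ref{lem:string} to $M=yN+\delta$.
\end{proof}

The same argument gives an estimate that needs neither $(\mathrm M_k)$ nor $(\mathrm P_k)$.

\begin{prop}\label{prop:bound}
Let $\nu^{p,q}$ be the number of types $(\ge p,\ge q)$, counted with multiplicity, attached to the strings of $N$. For all $p,q$ and all small $t$,
\[
\dim\bigl(F_t^p\cap\ol{F_t^q}\bigr)\le\min_{y\in\bR}\dim\bigl(e^{iyN}F^p\cap e^{-iyN}\ol{F^q}\bigr)\le\nu^{p,q}.
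\]
\end{prop}

\begin{proof}
The two intersections are isomorphic to the kernels of $\tilde A^{p,q}$ and $A^{p,q}$. Take a largest minor of $A^{p,q}(y)$ that is not identically zero. By \eqref{eq:perturb}, the same minor of $\tilde A^{p,q}(z)$ is nonzero for $y\gg0$. This gives the first inequality. By \eqref{eq:scale}, $\sigma_ye^{iyN}F$ tends to $e^{iN}\hat F$ as $y\to\infty$. The second inequality follows from semicontinuity and Lemma \ref{lem:string}.
\end{proof}

\subsection{The converse in low dimensions and extreme degrees}

\begin{proof}[Proof of Theorem \ref{thm:converse}(i)]
By Theorem \ref{thm:main}, it suffices to deduce $(\mathrm M_k)$ from purity. For $k=0$ and $k=2n$, only the weight $k$ occurs.

Let $k=1$. By Theorem \ref{thm:St}(i), a real element of the kernel of $N\colon\Gr^W_2\to\Gr^W_0$ has the form $\rho(f)$, where $f=(f_j)\in H^0(X^{(1)},\bR)$ and $\gamma\rho(f)=0$. The last equation means that
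\[
\sum_{l\ne j}(f_l-f_j)[X_j\cap X_l]=0\quad\text{in }H^2(X_j,\bR)\text{ for all }j.
\]
Suppose that $f$ is not constant. Choose $j$ such that $f_j$ is minimal and $X_j$ meets a component on which $f$ is larger. We get a nonzero effective $\bR$-divisor on $X_j$ with zero cohomology class. By the $\ddb$-lemma, its current of integration is $i\ddb$ of a plurisubharmonic function on $X_j$. This function is constant, a contradiction. So $N$ is injective on $\Gr^W_2$.

The Hodge types of $H^1$ are $(0,0),(1,0),(0,1),(1,1)$. Purity gives $2\dim F^1=\dim H^1$, that is, $\dim\Gr^W_2=\dim\Gr^W_0$. Hence $(\mathrm M_1)$ holds.

For $k=2n-1$, purity gives $\dim\Gr^W_{2n}=\dim\Gr^W_{2n-2}$ in the same way. By duality, $\dim\Gr^W_0H^1=\dim\Gr^W_2H^1$. So $(\mathrm M_1)$ holds, and then so does $(\mathrm M_{2n-1})$.

It remains to treat $n=k=2$. Here $(\mathrm M_2)$ always holds, by a standard argument (cf.\ \cite{RZ}). The maps $N^2$ and $N$ are the natural maps $\Ker\gamma=(\Image\rho)^\perp\to\Coker\rho$ for $H^0(X^{(3)})$ and $H^1(X^{(2)})$, respectively. The pairing on $H^0(X^{(3)},\bR)$ is definite. In $H^1(X^{(2)})$, the subspace $\Image\rho$ is a sub-Hodge structure of a polarized Hodge structure. In both cases the pairing is nondegenerate on $\Image\rho$, so the natural map is an isomorphism.
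\end{proof}

\section{Examples}

\subsection{Torus bundles over degenerating curves}

Let $E=\bC/\bZ[i]$, $D=E\times E$ and $V^{a,b}=H^{a,b}(D)$. Each $\mu\in\GL_2(\bZ[i])$ is the action on $V^{1,0}=\bC^2$ of a unique group automorphism of $D$, and hence acts on every $V^{a,b}$.

Fix $r\ge3$ and $\mu_1,\dots,\mu_r\in\GL_2(\bZ[i])$. Fix distinct points $p_1,\dots,p_r\in\bC$ and local coordinates $x_e$ centered at $p_e$. Take two copies of $\bP^1$ with affine coordinate $\xi$, and write $x_e'$ for $x_e$ on the second copy. For $q$ in a small polydisk $\cB\subset\bC^r$, replace the two disks of a small radius $\varepsilon$ around $p_e$ by the neck
\[
\{x_ex_e'=q_e,\ |x_e|<\varepsilon,\ |x_e'|<\varepsilon\}.
\]
This gives a family of curves $C_q$.

Let $Y_q\to C_q$ be the following $D$-bundle. It is trivialized over the first line together with the necks, and also over the second line. These trivializations are glued by group automorphisms of $D$, so that a class $v\in H^*(D)$ over the second line becomes $\mu_ev$ over the $e$-th neck.

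Then $X:=Y_0$ is a proper SNC variety. It consists of two copies of $\bP^1\times D$ glued along $r$ copies of $D$. For any holomorphic germs $c_e(t)$, the substitution
\begin{equation}\label{eq:plumb}
q_e=t\,e^{2\pi ic_e(t)}
\end{equation}
defines a semistable smoothing of $X$. We may also let $p_e$ and $x_e$ depend holomorphically on a parameter $s$. The constructions below are then holomorphic in $(q,s)$ wherever they are holomorphic in $q$.

Let $V$ be a finite dimensional complex vector space on which the $\mu_e$ act, and $\bV$ the associated local system on $C_q$. Define $\rho\colon V^2\to V^r$ and $\gamma\colon V^r\to V^2$ by
\[
\rho(u,v)=(u-\mu_ev)_e,\qquad \gamma(\bw)=\Bigl(\sum w_e,\ \sum\mu_e^{-1}w_e\Bigr),\quad \bw=(w_e)_e.
\]
Put $K=\Ker\gamma$ and $Q=\Coker\rho$. Let $N_e\colon K\to Q$ send $\bw$ to the class of the vector with $e$-th entry $w_e$ and all other entries zero. Then $N_V:=\sum N_e$ is the natural map $K\to Q$. The map \eqref{eq:kercoker} for $X$ is $N_V$ for $V=H^{k-1}(D)$. Hence
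\begin{equation}\label{eq:Mk}
(\mathrm M_k)\iff N_V\text{ is an isomorphism for all }V=V^{a,b},\ a+b=k-1.
\end{equation}

If the $\mu_e$ act trivially, $N_V$ is an isomorphism. In general, put $S^\pm=\sum\mu_e^{\pm1}$. Then
\begin{equation}\label{eq:lap}
\gamma\rho(u,v)=(ru-S^+v,\ S^-u-rv).
\end{equation}
So if $r^2-S^-S^+$ is invertible, then $N_V$ is an isomorphism. In that case $H^0(C_q,\bV)=\Ker\rho$ and $H^2(C_q,\bV)=\Coker\gamma$ also vanish when $C_q$ is smooth.

Assume that all $q_e\ne0$, and write $q_e=e^{2\pi iz_e}$ and $y_e=\Image z_e$. Let $\alpha_e$ be the circle $|x_e|=\varepsilon/2$. Let $\beta_e$ be a path from $\infty$ on the first line to $\infty$ on the second, which crosses the $e$-th neck according to the branch $z_e$. For a closed $\bV$-valued $1$-form, the $\alpha$-periods lie in $K$ by Stokes' theorem. The $\beta$-periods of an exact form lie in $\Image\rho$. The Mayer--Vietoris sequence shows that the periods give an isomorphism
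\[
H^1(C_q,\bV)\simeq K\oplus Q.
\]
The expansion in the next proposition is a twisted form of the classical one in \cite[Chapter III]{Fay}.

\begin{prop}\label{prop:period}
After shrinking $\cB$, each $\bw\in K$ is the vector of $\alpha$-periods of a unique holomorphic $\bV$-valued $1$-form $\omega_\bw$. Its $\beta$-periods are $\Pi_V\bw$, where
\[
\Pi_V=\sum z_eN_e+\Psi_V(q),\qquad \Psi_V\colon\cB\to\Hom(K,Q)\text{ holomorphic}.
\]
Put $R_V:=(\Pi_V-\ol{\Pi_{\ol V}})/2i\colon K\to Q$. Then the following hold.
\begin{enumerate}
\item[(i)] The holomorphic and the antiholomorphic classes are complementary in $H^1(C_q,\bV)$ if and only if $R_V$ is an isomorphism. The group $H^k(Y_q)$ is pure if and only if this holds for all $V=V^{a,b}$ with $a+b=k-1$.
\item[(ii)] There are real constants $\theta_e$ with $R_V=\sum(y_e+\theta_e)N_e+\Theta+O(|q|)$, where
\[
\Theta\bw=\Bigl[\Bigl(\sum_{f\ne e}G_{ef}(1+\mu_e\mu_f^{-1})w_f\Bigr)_e\Bigr],\qquad G_{ef}=-\frac{\log|p_e-p_f|}{2\pi}.
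\]
\item[(iii)] The smoothing \eqref{eq:plumb} satisfies $(\mathrm P_k)$ if and only if, for each $V=V^{a,b}$ with $a+b=k-1$, the map
\[
yN_V+\sum(\Image c_e(0)+\theta_e)N_e+\Theta
\]
is an isomorphism for some $y\in\bR$.
\end{enumerate}
\end{prop}

\begin{proof}
Every holomorphic section of $\cO\otimes\bV^*$ on $C_0$ is flat, and flat sections persist on all $C_q$. By semicontinuity and Serre duality, $h^1(C_q,\omega_{C_q}\otimes\bV)$ is constant near $q=0$. Hence the spaces $H^0(C_q,\omega_{C_q}\otimes\bV)$ form a holomorphic vector bundle on $\cB$. At $q=0$ the $\alpha$-periods are $2\pi i$ times the residues, and they identify the fiber with $K$. This gives $\omega_\bw$, depending holomorphically on $q$. On the $e$-th neck,
\begin{equation}\label{eq:neck}
\omega_\bw=\Bigl(\frac{w_e}{2\pi i}+x_e\varphi(x_e,q)+x_e'\varphi'(x_e',q)\Bigr)\frac{dx_e}{x_e}
\end{equation}
with $\varphi,\varphi'$ holomorphic. Integration along $\beta_e$ gives $z_ew_e$ plus a function holomorphic on $\cB$. This proves the formula for $\Pi_V$.

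(i) In $K\oplus Q$, the holomorphic classes form the graph of $\Pi_V$, and the antiholomorphic classes form the graph of $\ol{\Pi_{\ol V}}$. This proves the first statement.

The forms on $Y_q$ that are invariant under translations in the fibers make up a double subcomplex $\bigoplus A^{\bullet,\bullet}(C_q,\bV^{a,b})$, stable under conjugation. Its inclusion is a quasi-isomorphism for $d$, by the K\"unneth formula locally on $C_q$. Averaging over the fibers is a retraction of double complexes. So this subcomplex computes
\[
H^k(Y_q,\bC)=\bigoplus_{j+a+b=k}H^j(C_q,\bV^{a,b})
\]
together with its Hodge filtration and the conjugate filtration.

The summands with $j=0$ and $j=2$ are of types $(a,b)$ and $(a+1,b+1)$. On a summand with $j=1$, the only possibly nontrivial step of the Hodge filtration is the $(a+1)$-st, which consists of the holomorphic classes. For the conjugate filtration it is the $(b+1)$-st, which consists of the antiholomorphic classes. This proves the second statement.

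(ii) $R_V\bw$ is the vector of $\beta$-periods of $(\omega_\bw-\ol{\omega_{\ol\bw}})/2i$. At $q=0$ this form equals
\[
-\frac1{2\pi}\sum_f w_f\,d\log|\xi-p_f|\qquad\text{and}\qquad\frac1{2\pi}\sum_f\mu_f^{-1}w_f\,d\log|\xi-p_f|
\]
on the first and the second line, respectively. Integrate the first from $\infty$ to a point near $p_e$. Integrate the second from a point near $p_e$ to $\infty$, and multiply it by $\mu_e$. The terms with $f\ne e$ give $\Theta$ in the limit. Since $|x_ex_e'|=|q_e|$, the terms with $f=e$ give $(y_e+\theta_e)w_e$ with $\theta_e=\frac1\pi\log|\frac{dx_e}{d\xi}(p_e)|$. By \eqref{eq:neck}, these regularized integrals give the value at $q=0$ of the real-analytic map $R_V-\sum y_eN_e$.

(iii) On the summands with $j=0,2$, the monodromy is trivial and the filtration is constant. For $j=1$, the identification with $K\oplus Q$ is flat, and $N(\bw,v)=(0,N_V\bw)$. The holomorphic classes form the graph of
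\[
zN_V+\sum c_e(t)N_e+\Psi_V(q(t)).
\]
By \eqref{eq:orbit}, the nilpotent orbit is obtained by setting $t=0$ in the last two terms. Now argue as in (i) and use (ii).
\end{proof}

In particular, if $N_V$ is an isomorphism, then so is $R_V=yN_V+O(1)$ for small $t$ along any smoothing \eqref{eq:plumb}.

\subsection{An SNC variety all of whose smoothings are pure}\label{ss:four}

Let $r=4$ and $U=\mat1301$. For $s\neq0$ with $s^4\ne1$, put
\[
(\mu_e)=\bigl(U,\ U^{-1},\ U^{T},\ (U^{T})^{-1}\bigr),\qquad (p_e)=(s,\ -s,\ s^{-1},\ -s^{-1}).
\]
For $a+b$ odd, $V^{a,b}$ is isomorphic to the standard representation $V_1=\bC^2$. The space $V^{1,1}$ is the sum of a trivial representation and the space $V_2$ of symmetric matrices $h$, with action $h\mapsto\mu h\mu^T$. The other $V^{a,b}$ are trivial.

Both $V_1$ and $V_2$ have an invariant real nondegenerate bilinear form $\langle\,,\rangle$. On $V_1$ it is the standard symplectic form, and on $V_2$ it is defined by $\langle h,h\rangle=\det h$. In both cases $K=(\Image\rho)^\perp$ and $Q=K^*$. We regard $N_e$, $\Theta$, $\Psi_V$ and $R_V$ as bilinear forms on $K$, so that $N_e(\bw,\bw')=\langle w_e,w_e'\rangle$.

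On $V_1$ we have $S^\pm=4$. Let $e_1,e_2$ be the standard basis. By \eqref{eq:lap},
\[
\Ker N_{V_1}=\{\rho(v,v)\mid v\in V_1\}=\{(v_1,-v_1,v_2,-v_2)\mid v_1\in\bC e_1,\ v_2\in\bC e_2\}.
\]

To study $V_2$, let the Klein four group $G=\{g_1,\dots,g_4\}$ act on $V_2$ through the matrices
\[
g_1=1,\quad g_2=\mat100{-1},\quad g_3=\mat0110,\quad g_4=g_2g_3.
\]
Let it act on both lines by $\xi\mapsto\xi,\,-\xi,\,\xi^{-1},\,-\xi^{-1}$, respectively. Then $\mu_e=g_e\mu_1g_e^{-1}$ and $p_e=g_e(s)$. We choose $x_1=\xi-s$ and $x_e=x_1\circ g_e^{-1}$. The group $G$ permutes the indices $e$ and acts on $K$, preserving the form $N_{V_2}$.

A vector of $V_2^4$ with character $\chi$ has the form $w_e=\chi(g_e)g_ew_1$. It lies in $K$ if and only if both $h:=w_1$ and
\[
\mu_1^{-1}w_1=\begin{pmatrix}h_{11}-6h_{12}+9h_{22}&h_{12}-3h_{22}\\ h_{12}-3h_{22}&h_{22}\end{pmatrix}
\]
have zero $\chi$-component in $V_2$. The matrices $\mat0110$, $\mat1001$, $\mat100{-1}$ form a basis of $V_2$, with characters $(\chi(g_2),\chi(g_3))=(-,+),(+,+),(+,-)$. So the isotypic parts of $K$ are as follows.
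\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\chi&\text{part of }K&w_1&N_{V_2}(\bw,\bw)&(N_e(\bw^0,\bw))_e\\\hline
(-,+)&\bC\bw^0&\mat1000&0&0\\
(+,+)&\bC\bw^+&\mat{-2}332&-52&(1,-1,1,-1)\\
(+,-)&\bC\bw^-&\mat2332&-20&(1,-1,-1,1)\\
(-,-)&K''\simeq V_2&\text{any }h&4\det h&\frac{h_{22}}2(1,1,-1,-1)
\end{array}
\end{equation}
These parts are orthogonal for $N_{V_2}$. Hence $\Ker N_{V_2}=\bC\bw^0$. The vector $\bw^0$ again has the form $(v_1,-v_1,v_2,-v_2)$, now with $v_1=\mat1000$ and $v_2=\mat0001$.

For both $V=V_1$ and $V=V_2$, and for $\bw,\bw'\in\Ker N_V$, we have $\mu_e^{-1}w_e=w_e$ and $\langle v_1,v_1'\rangle=\langle v_2,v_2'\rangle=0$. Therefore
\begin{equation}\label{eq:Theta}
N_e(\bw,\bw')=0,\qquad \Theta(\bw,\bw')=2\kappa(s)\bigl(\langle v_1,v_2'\rangle+\langle v_2,v_1'\rangle\bigr),
\end{equation}
where
\[
\kappa(s)=G_{13}-G_{14}-G_{23}+G_{24}=-\frac1\pi\log\left|\frac{s^2-1}{s^2+1}\right|.
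\]

\begin{proof}[Proof of Theorem \ref{thm:converse}(ii)]
Take $s=2$, so that $\kappa(s)\ne0$. Since $N_{V_1}$ and $N_{V_2}$ have nonzero kernels, \eqref{eq:Mk} shows that $(\mathrm M_k)$ fails for $k=2,3,4$.

Let $V=V_1$ or $V_2$. For any real numbers $b_e$, the form $\Theta':=\sum b_eN_e+\Theta$ is nondegenerate on $\Ker N_V$ by \eqref{eq:Theta}. The form $N_V$ is alternating or symmetric. So the coefficient of $y^{\operatorname{rank}N_V}$ in $\det(yN_V+\Theta')$ is
\[
\det\bigl(N_V|_{K/\Ker N_V}\bigr)\cdot\det\bigl(\Theta'|_{\Ker N_V}\bigr)\ne0.
\]
By Proposition \ref{prop:period}(iii), every smoothing \eqref{eq:plumb} satisfies $(\mathrm P_k)$ for all $k$.

Now consider $X\times\bP^{n-3}$ and the products of these smoothings with $\bP^{n-3}$. Their limiting cohomology is $\bigoplus_{j=0}^{n-3}H^{k-2j}(-j)$. So $(\mathrm P_k)$ holds for all $k$, and $(\mathrm M_k)$ fails for $2\le k\le2n-2$.

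The double locus of $X\times\bP^{n-3}$ has four compact connected components. A trivialization as in Lemma \ref{lem:log} is thus given by four nonzero constants, and all of these arise from suitable values $c_e(0)$. By that lemma, the same conclusions hold for every semistable smoothing. Theorem \ref{thm:main}(i) gives the $\ddb$-lemma.
\end{proof}

\subsection{Smoothings which agree to high order}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
For our 3-folds, $H^0,H^1,H^5,H^6$ are always pure for small $t$, because $V^{0,0}$ and $V^{2,2}$ are trivial. By taking products with $\bP^{n-3}$, it is enough to give one example for $k=3$ and one example which works for both $k=2$ and $k=4$.

\medskip\noindent\textbf{The case $k=2,4$.}
Let $r=3$, $A=\mat{2i}{-1}10$ and $(\mu_e)=(A^{-1},1,-A)$. The eigenvalues of $A$ are $\lambda^{\pm1}$, where $\lambda=i(1+\sqrt2)$ and $\lambda+\lambda^{-1}=2i$. Let $L$ be the one-dimensional representation $(\lambda^{-1},1,-\lambda)$. Since $\det\mu_e=1$,
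\[
H^1(D,\bC)\simeq H^3(D,\bC)\simeq L\oplus L^*\oplus\ol L\oplus\ol L^*.
\]

For $V=L$, the space $K$ is spanned by $(\mu_{e+1}^{-1}-\mu_{e+2}^{-1})_e$, with indices modulo $3$. The functional $\bw\mapsto\sum(\mu_{e+2}-\mu_{e+1})w_e$ identifies $Q$ with $\bC$. Then $N_e$ is the number
\[
\nu_e=\frac{\mu_{e+2}}{\mu_{e+1}}+\frac{\mu_{e+1}}{\mu_{e+2}}-2,\qquad (\nu_1,\nu_2,\nu_3)=(-2-2i,\ 4,\ -2+2i).
\]
We use the conjugate bases for $\ol L$.

The planes $H^1(C_q,L)$ and $H^1(C_q,L^*)$ are Poincar\'e dual. Their lines of holomorphic classes annihilate each other, and so do their lines of antiholomorphic classes. Thus $R_L\ne0$ if and only if $R_{L^*}\ne0$. By conjugation, these are also equivalent to $R_{\ol L}\neq0$ and to $R_{\ol L^*}\ne0$. By Proposition \ref{prop:period}(i), each of $H^2(Y_q)$ and $H^4(Y_q)$ is pure if and only if $\Pi_L\ne\ol{\Pi_{\ol L}}$.

Take $c_2=0$ in \eqref{eq:plumb}. Since $\sum\nu_e=0$,
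\[
\Pi_L=\nu_1c_1+\nu_3c_3+\Psi_L(q),\qquad \Pi_{\ol L}=\ol\nu_1c_1+\ol\nu_3c_3+\Psi_{\ol L}(q).
\]
These are holomorphic functions of $(c_1,c_3,t)$. At $t=0$ they are affine in $(c_1,c_3)$, with determinant $\nu_1\ol\nu_3-\nu_3\ol\nu_1=16i\ne0$. By the implicit function theorem, there are holomorphic functions $c_1(t,w),c_3(t,w)$ near $(0,0)$ for which $\Pi_L=w$ and $\Pi_{\ol L}=0$.

Define $\phi_\infty$ by $w=0$ and $\phi_m$ by $w=t^m$. The two maps $t\mapsto q(t)$ agree modulo $t^{m+1}$. This gives (i), by Lemma \ref{lem:log}. The groups $H^2$ and $H^4$ are pure exactly when $w\neq0$, which gives (ii) and (iii).

\medskip\noindent\textbf{The case $k=3$.}
We use the family of \S\ref{ss:four}, with $s$ near $s_0=e^{\pi i/4}$. By Proposition \ref{prop:period}(i), for small $t$ along the smoothings below, $H^3$ is pure if and only if $R:=R_{V_2}=\Image\Pi_{V_2}$ is nondegenerate.

Since $N_e(\bw^0,\bw^0)=0$, we have
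\[
R(\bw^0,\bw^0)=\Image\tau(q,s),\qquad \tau:=\Psi_{V_2}(\bw^0,\bw^0).
\]
The function $\tau$ is holomorphic, and $\Image\tau(0,s)=2\kappa(s)$ by \eqref{eq:Theta}. At $s_0$ the function $\kappa$ vanishes and its differential does not. So $\tau(0,s_0)$ is real and $\frac{\partial\tau}{\partial s}(0,s_0)\ne0$. Hence there is a holomorphic function $s(q)$ with $s(0)=s_0$ and $\tau(q,s(q))=\tau(0,s_0)$. From now on we put $s=s(q)$. Then $R(\bw^0,\bw^0)=0$ identically.

Define $\phi_\infty$ by $q=(t,t,t,t)$. Then $G$ acts holomorphically on $C_q$ and on $\bV$. For real $\bw$, the vector $R\bw$ is the cohomology class of $\Image\omega_\bw$. This form has zero $\alpha$-periods, so its image in $Q$ does not depend on the paths $\beta_e$ or their end points. Thus $R$ is $G$-invariant, and the four parts in \eqref{eq:table} are orthogonal for $R$. It follows that
\[
R(\bw^0,\cdot)=R(\cdot,\bw^0)=0.
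\]
This proves (iii).

Define $\phi_m$ by \eqref{eq:plumb} with
\[
(c_e(t))_e=t^m\bigl((1,-1,1,-1)+i(1,-1,-1,1)\bigr).
\]
The maps $t\mapsto(q,s)$ for $\phi_m$ and $\phi_\infty$ agree modulo $t^{m+1}$, which proves (i). The forms $R$ for $\phi_m$ and $\phi_\infty$ therefore differ by
\[
\sum\Image(c_e(t))N_e+O(|t|^{m+1}).
\]
Let $N'$ be the restriction of $N_{V_2}$ to $K'=\bC\bw^+\oplus\bC\bw^-\oplus K''$. It is nondegenerate. On $K=\bC\bw^0\oplus K'$, the form for $\phi_m$ is
\[
R=\begin{pmatrix}0&\ell+O(|t|^{m+1})\\ \ell^T+O(|t|^{m+1})&yN'+O(1)\end{pmatrix}.
\]
By \eqref{eq:table}, $\ell(\bw^+)=4\Image t^m$, $\ell(\bw^-)=4\Real t^m$ and $\ell|_{K''}=0$. The lower right block is invertible for $y\gg0$. Its Schur complement is
\[
-\frac1y\Bigl(\ell N'^{-1}\ell^T+O\bigl(|t|^{2m}y^{-1}\bigr)\Bigr)
=\frac1y\Bigl(\frac4{13}(\Image t^m)^2+\frac45(\Real t^m)^2+O\bigl(|t|^{2m}y^{-1}\bigr)\Bigr).
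\]
This is nonzero for all small $t$, which proves (ii).
\end{proof}

\begin{rem}
In the first example, $S^-S^+$ equals $49$ or $1$ on each of the four one-dimensional summands of $V^{1,1}$. So $(\mathrm M_3)$ holds, and the small fibers of $\phi_m$ satisfy the $\ddb$-lemma, while those of $\phi_\infty$ do not. By Theorem \ref{thm:main}(i), condition $(\mathrm P_k)$ fails for all the smoothings in Theorem \ref{thm:jets}. Hence both alternatives in Theorem \ref{thm:main}(ii) occur.
\end{rem}

\subsection{Hodge--Riemann relations without the monodromy condition}

\begin{proof}[Proof of Theorem \ref{thm:HR}]
Let $r=3$ and $(\mu_e)=(1,B,\ol B)$, where
\[
B=\begin{pmatrix}1+i&1-2i\\1&-i\end{pmatrix},\qquad B^{-1}=\begin{pmatrix}-1&2+i\\i&1-i\end{pmatrix},\qquad\det B=i.
\]
On $V^{1,0}$ we have $S^+=\mat3221$ and $S^-=\mat{-1}403$, so $\det(9-S^-S^+)=12$. By conjugation and duality, $9-S^-S^+$ is invertible on every $V^{a,b}$ with $a+b$ odd. On $V^{2,0}$ and $V^{0,2}$ we have $S^\pm=1$. Thus $N_V$ is an isomorphism for every $V=V^{a,b}$ other than $V^{1,1}$. Moreover, $H^0(C_q,\bV^{a,b})$ and $H^2(C_q,\bV^{a,b})$ vanish for $a+b$ odd.

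Let $V=V^{1,1}$. Its real part is the space of Hermitian matrices, with action $h\mapsto\mu h\ol\mu^T$. Up to a positive factor, the cup product is $\langle h,h\rangle=\det h$, which has signature $(1,3)$. As before, $K=(\Image\rho)^\perp$ and $Q=K^*$. For $h_0=\mat0i{-i}0$ and $h_1=\mat1221$, direct computation gives
\[
S^+h_0=S^-h_0=-3h_0,\qquad S^+h_1=\mat7885.
\]
By \eqref{eq:lap}, the vector $\bw^0:=\rho(-h_0,h_0)$ lies in $K\cap\Image\rho$. Its first entry is $-2h_0$, so $N_1(\bw^0,\bw^0)=-4$. In particular $\bw^0\ne0$, and $(\mathrm M_3)$ fails.

The vectors $\rho(1,0)$ and $\rho(\frac13S^+h_1,h_1)$ are orthogonal. Their squares are $3$ and
\[
3\det h_1-\tfrac13\det(S^+h_1)=-9+\tfrac{29}3>0.
\]
They span a positive plane in $V_\bR^3$, which has signature $(3,9)$. The orthogonal complement of this plane has signature $(1,9)$ and contains $K_\bR$. Within it, $K_\bR$ is orthogonal to the nonzero null vector $\bw^0$. Hence $N_V$ is negative semidefinite on $K_\bR$, with kernel $\bR\bw^0$.

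By \eqref{eq:neck}, uniformly for small $q$,
\[
I(\bw):=i\int_{C_q}\langle\omega_\bw\wedge\ol{\omega_\bw}\rangle=2\sum y_eN_e(\bw,\ol\bw)+O(|\bw|^2).
\]
Indeed, the three terms in \eqref{eq:neck} are orthogonal on each circle $|x_e|=\mathrm{const}$, and only the first has unbounded integral. Take the smoothing $q=(e^{-2\pi T}t,\,t,\,t)$ with $T>0$. Then
\[
I(\bw)\le2yN_V(\bw,\ol\bw)+2TN_1(\bw,\ol\bw)+C|\bw|^2,
\]
where $C$ is independent of $T$ and $y$. Fix $T$ so large that the sum of the last two terms is negative at $\bw^0$. Since $N_V$ is negative semidefinite with kernel $\bC\bw^0$, the form $I$ is then negative definite for $y\gg0$.

The Hermitian form $i\int\langle\eta\wedge\ol\eta\rangle$ on $H^1(C_q,\bV)$ is therefore negative definite on the holomorphic classes. By conjugation, it is positive definite on the antiholomorphic classes. Both subspaces have dimension $\dim K=\dim Q$, so they are complementary. By Proposition \ref{prop:period}(i), all $H^k(X_t)$ are pure for small $t$, and $X_t$ satisfies the $\ddb$-lemma.

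Finally, $H^{2,1}(X_t)$ is the sum of the holomorphic classes in $H^1(C_q,\bV^{1,1})$ and the antiholomorphic classes in $H^1(C_q,\bV^{2,0})$. These two spaces are orthogonal for $-i\int_{X_t}\eta\wedge\ol\eta$, by their types on $D$. This form is positive on the first space because $I<0$. It is positive on the second because $\int_D\sigma\wedge\ol\sigma>0$ for $0\ne\sigma\in V^{2,0}$. On $H^{3,0}(X_t)$, the inequality $i\int_{X_t}\eta\wedge\ol\eta>0$ is automatic. Hence the cup product polarizes $H^3(X_t)$.

Schmid's weight filtration satisfies $(\mathrm M_3)$ by its definition, so it differs from $W$.
\end{proof}

\end{document}
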